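\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\local}{\textsf{LOCAL}}
\newcommand{\logstar}{\log^{*}}
\newcommand{\runtime}{\par\textbf{Runtime:}~}

\title{\bfseries\boldmath Distributed $\Delta$-Coloring via Local Cut Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the $\Delta$-coloring theorems of Ghaffari, Hirvonen,
Kuhn, and Maus [PODC'18]. For every $\Delta\geq 3$, a graph with maximum degree
$\Delta$ and no $(\Delta+1)$-clique can be $\Delta$-colored by a randomized
distributed algorithm in $O(\log\Delta)+2^{O(\sqrt{\log\log n})}$ rounds, and in
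$O(\log\log n)$ rounds if $\Delta$ is constant. All of their round bounds follow
from one reduction to ruling sets, $(\deg+1)$-list coloring, and sinkless
orientation. The reduction asks of each node only whether it disconnects a ball
of constant radius around itself. It needs no Gallai trees, no degree-choosable
components, and no shattering analysis of its own.
\end{abstract}

\section{Introduction and Related Work}

The subject of this paper is a simple way to obtain the $\Delta$-coloring bounds
of Ghaffari, Hirvonen, Kuhn, and Maus~\cite{GHKM}. We first fix the model and
review the existing proofs.

\paragraph{The \local\ model~\cite{Lin92}.}
The nodes of a graph $G=(V,E)$ are processors with distinct $O(\log n)$-bit
identifiers. They know $n=|V|$ and the maximum degree $\Delta$. In each
synchronous round, neighbors exchange messages of any length, and finally every
node outputs its color. \emph{With high probability} (w.h.p.) means with
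probability at least $1-n^{-c}$ for any prescribed constant $c$.

\subsection{Background and State of the Art}

Brooks' theorem~\cite{Bro41} states that, for $\Delta\geq3$, every graph with
maximum degree at most $\Delta$ and no clique $K_{\Delta+1}$ has a
$\Delta$-coloring. For a connected graph with maximum degree $\Delta$, the clique
condition just says that the graph is not complete. Finding such a coloring takes
$\Omega(\log\log n)$ randomized rounds~\cite{BFH16} and $\Omega(\log n)$
deterministic rounds~\cite{CKP16}, even for constant $\Delta$.

\paragraph{The original proof.}
Panconesi and Srinivasan~\cite{PS95} solved the problem in
$O(\log^3 n/\log\Delta)$ randomized rounds. Ghaffari et al.~\cite{GHKM} improved
this to $O(\log\Delta)+2^{O(\sqrt{\log\log n})}$ for $\Delta\geq4$, and to
$O(\log^2\log n)$ for constant $\Delta\geq3$. They set aside small
\emph{degree-choosable components} (DCCs), that is, $2$-connected induced
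subgraphs other than cliques and odd cycles. In the rest of the graph they
randomly create \emph{$T$-nodes}, which are nodes with two equally colored
neighbors. Two long case analyses, for $\Delta\geq4$ and for $\Delta=3$, show
that the uncolored part still expands. A shattering argument and a further
algorithm for the leftover components complete the proof.

\paragraph{Later proofs.}
Faster algorithms were given by Fischer, Halld\'orsson, and Maus~\cite{FHM23},
by Bourreau, Brandt, and Nolin~\cite{BBN25a}, and, for dense graphs, by Jakob
and Maus~\cite{JM25}. The work closest to ours, and the simplest proof that we
know, is a second paper of Bourreau, Brandt, and Nolin~\cite{BBN25b}. It reduces
$\Delta$-coloring to maximal independent set (MIS) and to \emph{hypergraph}
sinkless orientation~\cite{BMNSU25}, and it attains the optimal bounds for
constant $\Delta$. That reduction keeps the dichotomy between DCCs and
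expansion. It divides the expanding part into \emph{flex} clusters, which create
$T$-nodes, and \emph{link} clusters, which veto some of the possible $T$-nodes
so as not to be cut off.

\subsection{Our Results}

Throughout, $G$ has maximum degree $\Delta\geq3$ and contains no $K_{\Delta+1}$.
The first bound is meant for small degrees.

\begin{theorem}\label{thm:small}
A randomized algorithm $\Delta$-colors $G$ in
$O\big(\sqrt{\Delta\log\Delta}\,\logstar\Delta+\log\Delta\cdot\log\log n\big)$
rounds, w.h.p.
\end{theorem}

This implies the bound
$O(\sqrt{\Delta\log\Delta}\,\logstar\Delta\cdot\log^2\log n)$ of
\cite[Theorem~1]{GHKM} and its corollary for constant $\Delta$. The second bound
is \cite[Theorem~3]{GHKM}, here also for $\Delta=3$.

\begin{theorem}\label{thm:large}
A randomized algorithm $\Delta$-colors $G$ in
$O(\log\Delta)+2^{O(\sqrt{\log\log n})}$ rounds, w.h.p.
\end{theorem}

The third implies the bound
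$O(\sqrt{\Delta\log\Delta}\,\logstar\Delta\cdot\log_\Delta^2 n)$ of
\cite[Theorem~4]{GHKM}.

\begin{theorem}\label{thm:det}
A deterministic algorithm $\Delta$-colors $G$ in
$O\big(\sqrt{\Delta\log\Delta}\,\logstar\Delta+\log\Delta\cdot\log n\big)$
rounds.
\end{theorem}

\subsection{Our Methods}

The three theorems come from a single algorithm.

\begin{theorem}[Reduction]\label{thm:reduction}
$G$ can be $\Delta$-colored deterministically with three ruling set
computations, $O(1)$ instances of $(\deg+1)$-list coloring, $O(\log\Delta)$
sinkless orientations, and $O(1)$ further rounds. All instances have $n^{O(1)}$
nodes and are simulated in $G$ with constant overhead. The ruling sets have
constant parameters and are computed in graphs of degree $\Delta^{O(1)}$. If
$\Delta\geq\log n$, the orientations can be replaced by $O(1)$ randomized rounds
that succeed w.h.p.
\end{theorem}

Call a node \emph{hard} if it has degree $\Delta$ and is a cut node of a ball of
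suitable constant radius around it. Every other node can be colored at the very
end, by recoloring its ball. To color the hard nodes, we partition $G$ into
cells of constant radius, and each cell that consists of hard nodes creates one
$T$-node near its center. A greedy procedure then succeeds if every node has a
short uncolored path to a $T$-node or to a node that is not hard.

The obstacle is that the two colored neighbors of a $T$-node can cut most
\emph{branches} of the cell off from it. A cell can, however, keep any one
chosen branch connected. Moreover, since all nodes of the cell are cut nodes,
each branch touches far more cells than any cell has branches. Hence the
branches of a ruling set can be matched to neighboring cells that keep a path
open for them. All other branches are within constant distance of these.

\paragraph{What is borrowed and what is new.}
$T$-nodes and layering are taken from \cite{PS95,GHKM} and go back to Lov\'asz's
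proof of Brooks' theorem~\cite{Lov75}. The plan of placing $T$-nodes in clusters
of constant radius by solving an orientation problem is that of \cite{BBN25b};
see also \cite{JM25}. Lemma~\ref{lem:easy} is a special case of the
degree-choosability theorem, and we prove it by the first step of the argument
in~\cite{ERT79}. Lemma~\ref{lem:matching} combines the degree-rank reduction
of~\cite{BGKMU19} with the node splitting of~\cite{GHKMSU17}. Local cut nodes
are a known notion; see, e.g.,~\cite{Car20}.

Our contribution is to use local cut nodes in place of DCCs, and to route paths
through branches. The first change reduces the proof of expansion to one
paragraph. The second removes the need to analyze expansion around colored
nodes, because no $T$-node ever colors a node of a branch. Compared
with~\cite{BBN25b}, we do without the structure theory of DCC-free graphs,
without flex and link clusters, and without the hypergraph orientation theorem.
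We rely on Brooks' theorem and on three standard subroutines, all of which
predate~\cite{GHKM}. Shattering occurs only inside these subroutines.

\subsection{Outline}

Section~\ref{sec:structure} contains the graph theory.
Section~\ref{sec:prelim} states the subroutines and derives a matching lemma
from them. Section~\ref{sec:reduction} presents the algorithm, and
Section~\ref{sec:runtimes} derives the three round bounds.
Section~\ref{sec:conclusion} concludes.

\section{Local Cut Nodes and Structural Results}\label{sec:structure}

All colorings are proper, possibly partial, and use the colors
$1,\dots,\Delta$. We write $N_\rho(v)$ for the set of nodes at distance at most
$\rho$ from $v$. Two disjoint sets of nodes are \emph{adjacent} if an edge joins
them. An uncolored node has \emph{slack} if it has degree less than $\Delta$ or
has two neighbors of the same color.

In \emph{$(\deg+1)$-list coloring}, each node of a graph must be colored from a
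list that is longer than its degree. A solution always exists, by the greedy
algorithm. Given a set $W$ of nodes of a graph, an
\emph{$(\alpha,\beta)$-ruling set for $W$} is a set $M\subseteq W$ whose nodes
have pairwise distance at least $\alpha$, such that every node of $W$ is within
distance $\beta$ of $M$.

\subsection{Layering and Easy Nodes}

\begin{lemma}[Layering]\label{lem:layering}
Let $B_0\subseteq U$ be sets of uncolored nodes such that every node of $U$ is
within distance $s$ of $B_0$ in $G[U]$. Then the coloring can be extended to
$U\setminus B_0$ by solving $s$ instances of $(\deg+1)$-list coloring. After
that, any node of $B_0$ that has slack can be colored too.
\end{lemma}

\begin{proof}
Let $B_i$ be the set of nodes at distance $i$ from $B_0$ in $G[U]$, and color
$B_s,\dots,B_1$ in this order. A node always has at least as many available
colors as uncolored neighbors. When it is the turn of $B_i$, each of its nodes
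has an uncolored neighbor in $B_{i-1}$, so it has more available colors than
neighbors in $B_i$. A node with slack never sees all $\Delta$ colors.
\end{proof}

The next definition depends on a constant $\rho\geq1$ that we fix in
Section~\ref{ssec:cells}.

\begin{definition}[Hard and Easy Nodes]
A node $v$ is \emph{hard} if it has degree $\Delta$ and $G[N_\rho(v)]-v$ is
disconnected. Otherwise it is \emph{easy}.
\end{definition}

\begin{lemma}[Easy Nodes]\label{lem:easy}
If $v$ is easy, every coloring that leaves $N_\rho(v)$ uncolored can be extended
to $N_\rho(v)$.
\end{lemma}

\begin{proof}
If $\deg(v)<\Delta$, apply Lemma~\ref{lem:layering} with $U=N_\rho(v)$ and
$B_0=\{v\}$. Otherwise $v$ is not a cut node of $G[N_\rho(v)]$, so $v$ and all
its neighbors lie in one $2$-connected block $K$ of this graph. Color
$N_\rho(v)\setminus K$ by Lemma~\ref{lem:layering} with $B_0=K$.

If no node of $K$ has a colored neighbor, color $K$ by Brooks' theorem.
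Otherwise, since $K$ is connected and $v$ has no colored neighbor, $K$ has an
edge $\{x,y\}$ such that $y$ has a colored neighbor and $x$ has none. Give $x$
the color of that neighbor. Now $y$ has slack and $K-x$ is connected, so
Lemma~\ref{lem:layering} with $B_0=\{y\}$ colors $K-x$.
\end{proof}

\subsection{Cells with no Easy Nodes}\label{ssec:cells}

Let $M$ be a $(40,\beta)$-ruling set for $V$, whose nodes we call
\emph{centers}, and set
\[
\rho=4\beta+1,\qquad r=(\Delta-1)^4\geq 16 .
\]
Every node joins the \emph{cell} of its closest center, with ties going to the
smaller identifier. Its \emph{depth} is its distance to that center. Every node
outside $M$ picks as its parent the next node on a shortest path to its center.
The parent lies in the same cell, so each cell gets a spanning tree of depth at
most $\beta$. The cell of a center $c$ contains $N_{19}(c)$.

A \emph{branch} consists of a node of depth $3$ and all its descendants. A cell
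has at most $\Delta(\Delta-1)^2\leq r$ branches, and every node with a neighbor
in another cell lies in a branch. A cell is \emph{hard} if all its nodes are
hard.

For the rest of this section fix a hard cell $C$ with center $c$. Let $H$ be the
subgraph induced by $C$ and the cells adjacent to it. For every $v\in C$, the
graph $H$ lies within $N_\rho(v)$ and contains all neighbors of $v$. Each
component of $G[N_\rho(v)]-v$ contains a neighbor of $v$, so \emph{$v$ has
neighbors in at least two components of $H-v$}. For every
$v\in C\setminus\{c\}$ we can therefore fix a neighbor $f(v)$ such that
\begin{equation}\label{eq:cut}
\text{every walk in $H$ from $f(v)$ to $c$ passes through $v$.}\tag{$*$}
\end{equation}
If $f(v)\in C$, then \eqref{eq:cut} applies to the tree path from $f(v)$ to $c$,
and so $f(v)$ is a child of $v$. In particular, $C$ has at least one branch.

\begin{lemma}[Expansion]\label{lem:expansion}
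Every branch of $C$ is adjacent to at least $r^2$ cells other than $C$.
\end{lemma}

\begin{proof}
We first show that a node $v\in C$ of depth between $1$ and $17$ has at least
$\Delta-1$ grandchildren. The child $w=f(v)$ has $\Delta-1$ neighbors $u\neq v$.
Each lies in $C$ and, by \eqref{eq:cut}, is a descendant of $v$. So $u$ is a
child or a grandchild of $v$. Replace every $u$ that is a child of $v$ by the
grandchild $f(u)$. The resulting $\Delta-1$ grandchildren are distinct: the
nodes $f(u)$ have different parents, and by \eqref{eq:cut} none of them is a
neighbor of $w$, since the tree path from $w$ to $c$ avoids $u$.

Hence a branch has at least $(\Delta-1)^8=r^2$ nodes of depth $19$. From each
such node $v$, apply $f$ repeatedly. This walks down the tree until it reaches a
node $v'$, possibly $v$ itself, for which $f(v')$ lies in another cell $C_v$.
This cell is adjacent to the branch. Suppose that $C_u=C_v$ for two distinct
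nodes $u,v$ of depth $19$. Then we can walk from $f(v')$ to $f(u')$ inside that
cell, step to $u'$, and follow the tree to $c$. This walk avoids $v'$, contrary
to \eqref{eq:cut}.
\end{proof}

\begin{lemma}[Placing a $T$-Node]\label{lem:tnode}
For every branch $Q$ of $C$ there is a node $t$ with two non-adjacent neighbors
$a$ and $b$, all three in $C$ and of depth at most $2$, such that
\begin{enumerate}[label=(\arabic*),nosep]
\item $t$ is an ancestor of the nodes of $Q$, and their tree paths to $t$ avoid
$a$ and $b$;
\item every node of $C\setminus\{a,b\}$ has a path of length at most $3$ to a
branch of $C$ that avoids $a$ and $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c,y,z,q$ be the tree path from $c$ to the root $q$ of $Q$. If $c$ and $y$
have a common neighbor $a$, let $t=c$ and let $b$ be a neighbor of $c$ outside
the component of $H-c$ that contains $y$ and $a$. Otherwise let $t=y$ and $a=c$,
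and let $b$ be a neighbor of $y$ other than $c$ and $z$. In both cases $a$ and
$b$ are non-adjacent and (1) holds.

For the node $t$, (2) follows from (1). Let $v\notin\{a,t,b\}$ have depth at
most $2$. The set $\{a,t,b\}$ is connected and contains $c$, so $v\neq c$, and
$f(v)\notin\{a,t,b\}$ by \eqref{eq:cut}. Thus one or two applications of $f$
lead from $v$ to depth $3$ without meeting $a$ or $b$.
\end{proof}

\section{Algorithmic Preliminaries}\label{sec:prelim}

We use the following known algorithms on graphs with $n^{O(1)}$ nodes and
maximum degree at most $D$. The randomized ones succeed w.h.p.

\begin{theorem}[List Coloring \cite{FHK16,BEG18,Gha16}]\label{thm:list}
$(\deg+1)$-list coloring can be solved deterministically in
$O(\sqrt{D\log D}\,\logstar D+\logstar n)$ rounds, and with randomization in
$O(\log D)+2^{O(\sqrt{\log\log n})}$ rounds.
\end{theorem}

\begin{theorem}[Ruling Sets \cite{SEW13,Gha16}]\label{thm:ruling}
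For every integer $k\geq1$, a $(2,k)$-ruling set for the set of all nodes can be
computed deterministically in $O(kD^{2/k}+\logstar n)$ rounds. A $(2,1)$-ruling
set, that is, an MIS, can be computed with randomization in
$O(\log D)+2^{O(\sqrt{\log\log n})}$ rounds.
\end{theorem}

\begin{theorem}[Sinkless Orientation \cite{GS17}; for multigraphs,
\cite{GHKMSU17}]\label{thm:so}
The edges of a multigraph can be oriented so that every node of degree at least
$3$ has an outgoing edge. This takes $O(\log n)$ rounds deterministically and
$O(\log\log n)$ rounds with randomization.
\end{theorem}

Orientations are needed only for the following lemma.

\begin{lemma}[Matching]\label{lem:matching}
Let $r\geq16$, and consider a bipartite graph with sides $X$ and $Y$ and
$n^{O(1)}$ nodes. Suppose that all degrees in $X$ are at least $r^2$ and all
degrees in $Y$ are at most $r$. Then a matching that covers $X$ can be computed
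with $\lceil\log_2 r\rceil$ sinkless orientations. If $r\geq\log^2 n$, it can
also be computed in $O(1)$ rounds, w.h.p.
\end{lemma}

\begin{proof}
We delete edges so that, for $i=\lceil\log_2 r\rceil,\dots,0$ in turn, the
degrees in $X$ are at least $3^i$ and those in $Y$ are at most $2^i$. This holds
at the start, since $3r^{\log_2 3}\leq r^2$ for $r\geq16$. When $i=0$, every
node of $X$ picks one of its remaining edges, and these form the matching.

To pass from $i$ to $i-1$, split every node of $X$ into $3^{i-1}$ copies that
each hold at least three of its edges. Every node of $Y$ divides its edges into
at most $2^{i-1}$ groups of size one or two. Regard a group of size two as an
edge between the two copies that hold its members, and a group of size one as an
edge between its copy and a new leaf. Orient this multigraph as in
Theorem~\ref{thm:so}. Keep an edge of the bipartite graph exactly if its group
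is oriented away from the copy that holds it. Every copy keeps at least one edge
and every group keeps at most one, as required.

If $r\geq\log^2 n$, let every non-isolated node of $Y$ instead keep one
uniformly random edge. A node of $X$ loses all its edges with probability at
most $(1-1/r)^{r^2}\leq e^{-r}=n^{-\omega(1)}$, and a union bound applies.
\end{proof}

\section{\texorpdfstring{The $\Delta$-Coloring Algorithm
(Theorem~\ref{thm:reduction})}{The Delta-Coloring Algorithm}}
\label{sec:reduction}

Below, $\beta$, $\gamma$, and $\lambda$ are the constants that the ruling set
algorithm guarantees in its three calls. They are fixed in this order, and
$\rho=4\beta+1$ and $r=(\Delta-1)^4$ as before.

\paragraph{I\quad Matching Branches to Cells}
\begin{enumerate}[label=(\arabic*),series=alg]
\item\label{step:cells} (\textit{Build cells}) Compute a $(40,\beta)$-ruling set
for $V$. Form the cells and branches, and determine which nodes and cells are
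hard.
\runtime One ruling set and $O(1)$ rounds.

\item\label{step:leaders} (\textit{Choose leaders}) Let $\Gamma$ be the graph
whose nodes are the branches of all cells, with an edge between any two adjacent
branches. In $\Gamma$, compute a $(3,\gamma)$-ruling set for the set of branches
of hard cells. Its members are the \emph{leaders}.
\runtime One ruling set.

\item\label{step:match} (\textit{Match}) Match every leader to an adjacent cell
other than its own, using each cell at most once. In each matched cell $C$, let
$Q_C$ be a branch adjacent to the leader matched to $C$. In each unmatched hard
cell $C$, let $Q_C$ be any branch.
\runtime One application of Lemma~\ref{lem:matching}.
\end{enumerate}

\paragraph{II\quad Coloring the Hard Nodes}
\begin{enumerate}[label=(\arabic*),resume=alg]
\item\label{step:tnodes} (\textit{Create $T$-nodes}) Every hard cell $C$ applies
Lemma~\ref{lem:tnode} to $Q_C$ and gives $a$ and $b$ the color~$1$. We call $t$
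the $T$-node of $C$.
\runtime $O(1)$ rounds.

\item\label{step:layers} (\textit{Color layers}) Apply Lemma~\ref{lem:layering},
where $U$ is the set of uncolored nodes and $B_0$ consists of the $T$-nodes of
the hard cells and of all easy nodes. Then color these $T$-nodes.
\runtime $O(1)$ list colorings.
\end{enumerate}

\paragraph{III\quad Coloring the Easy Nodes}
\begin{enumerate}[label=(\arabic*),resume=alg]
\item\label{step:thin} (\textit{Thin out}) In $G$, compute a
$(2\rho+2,\lambda)$-ruling set $M'$ for the set of easy nodes. Uncolor the set
$U$ of all nodes within distance $\lambda$ of $M'$, and apply
Lemma~\ref{lem:layering} with $B_0=M'$.
\runtime One ruling set and $\lambda$ list colorings.

\item\label{step:finish} (\textit{Finish}) Every $v\in M'$ uncolors $N_\rho(v)$
and finds, by exhaustive search, an extension as in Lemma~\ref{lem:easy}.
\runtime $O(1)$ rounds.
\end{enumerate}

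\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Cells and branches induce connected subgraphs of diameter at most $2\beta$.
Hence $\Gamma$ has degree $\Delta^{O(1)}$, and all auxiliary graphs can be
simulated in $G$ with constant overhead.

\emph{Phase I.} By Lemma~\ref{lem:expansion}, every leader is adjacent to at
least $r^2$ cells other than its own. A leader adjacent to such a cell is
adjacent to one of its at most $r$ branches. No branch is adjacent to two
leaders, because leaders have distance at least $3$ in $\Gamma$. So every cell
is a candidate for at most $r$ leaders, and Lemma~\ref{lem:matching} carries out
step~\ref{step:match} with $O(\log\Delta)$ orientations. If $\Delta\geq\log n$,
then $r\geq\Delta^2\geq\log^2 n$, and the second part of that lemma applies.

\emph{Phase II.} Step~\ref{step:tnodes} colors only nodes of depth at most $2$
in hard cells. Colored nodes of different cells are thus non-adjacent, and the
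coloring is proper. All branches, and all cells that are not hard, remain
entirely uncolored. We show that every uncolored node $v$ has an uncolored path
to $B_0$ of length at most
\[
s=3+(\gamma+1)(2\beta+1)+2\beta=O(1).
\]
If the cell of $v$ is not hard, then $v$ reaches an easy node of that cell
within $2\beta$ steps. Otherwise, by Lemma~\ref{lem:tnode}(2), $v$ reaches a
branch of its cell within $3$ steps. From there, at most $\gamma$ edges of
$\Gamma$ lead to a leader, and one more leads to the branch $Q_C$ of the cell
$C$ matched to that leader. Each edge of $\Gamma$ costs at most $2\beta+1$ steps
in $G$. At most $2\beta$ further steps lead to the $T$-node of $C$ if $C$ is
hard, by Lemma~\ref{lem:tnode}(1), and to an easy node of $C$ if it is not.

So step~\ref{step:layers} needs only $s$ list colorings. The $T$-nodes have
slack and are pairwise non-adjacent, so they can then be colored simultaneously.
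Only easy nodes remain uncolored.

\emph{Phase III.} The set $U$ of step~\ref{step:thin} contains all easy nodes,
and it contains a shortest path to $M'$ from each of its nodes. After this step,
only $M'$ is uncolored. The balls $N_\rho(v)$ with $v\in M'$ are pairwise
disjoint and non-adjacent. Hence the extensions of step~\ref{step:finish} do not
conflict, and they complete the $\Delta$-coloring.
\end{proof}

\section{\texorpdfstring{Randomized and Deterministic Runtimes
(Theorems~\ref{thm:small}--\ref{thm:det})}{Randomized and Deterministic
Runtimes}}\label{sec:runtimes}

Each of the three ruling set calls asks for an $(\alpha,O(1))$-ruling set for a
set $W$, where $\alpha$ is constant and the graph has degree $\Delta^{O(1)}$.
Join two nodes of $W$ if their distance is less than $\alpha$. The resulting
graph has degree at most $D=\Delta^{O(1)}$, and a $(2,k)$-ruling set in it is an
$(\alpha,\alpha k)$-ruling set for $W$. By Theorem~\ref{thm:ruling}, a constant
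$k$ with $D^{2/k}\leq\sqrt\Delta$ gives $O(\sqrt\Delta+\logstar n)$
deterministic rounds, and $k=1$ gives $O(\log\Delta)+2^{O(\sqrt{\log\log n})}$
randomized rounds. The algorithm makes $O(\log n)$ subroutine calls in total, so
w.h.p.\ all of them succeed.

\begin{proof}[Proof of Theorems~\ref{thm:small} and~\ref{thm:det}]
Use the deterministic algorithms for ruling sets and list coloring. Together
they take $O(\sqrt{\Delta\log\Delta}\,\logstar\Delta+\logstar n)$ rounds. By
Theorem~\ref{thm:so}, the orientations take $O(\log\Delta\cdot\log\log n)$
rounds with randomization and $O(\log\Delta\cdot\log n)$ rounds without it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Use the randomized algorithms for ruling sets and list coloring. Together they
take $O(\log\Delta)+2^{O(\sqrt{\log\log n})}$ rounds. If $\Delta<\log n$, the
orientations take $O(\log^2\log n)$ rounds, which is within this bound.
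Otherwise they are replaced by $O(1)$ rounds.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The round bounds of~\cite{GHKM} rest on two elementary facts. A node that is not
a local cut node can be colored last, and a region in which all nodes are local
cut nodes of full degree branches out like a tree.

The reduction also benefits from newer subroutines. Step~\ref{step:match} is a
hypergraph sinkless orientation instance with minimum degree at least $r^2$ and
rank at most $r$, which takes $O(\log_r n)$ deterministic
rounds~\cite{BMNSU25}. List coloring from $O(\Delta)$ colors takes
$O(\sqrt\Delta+\logstar n)$ deterministic rounds by a recent preprint of Fuchs
and Kuhn~\cite{FK26}. With these two results, the same algorithm runs
deterministically in $O(\sqrt\Delta+\log_\Delta n)$ rounds.

\begin{thebibliography}{BGKMU19}
\small

\bibitem[BBN25a]{BBN25a}
Y.~Bourreau, S.~Brandt, and A.~Nolin.
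Faster distributed $\Delta$-coloring via ruling subgraphs.
In \emph{Proc.\ STOC}, 2025. arXiv:2503.04320.

\bibitem[BBN25b]{BBN25b}
Y.~Bourreau, S.~Brandt, and A.~Nolin.
Faster distributed $\Delta$-coloring via a reduction to MIS.
arXiv:2508.01762, 2025.

\bibitem[BEG18]{BEG18}
L.~Barenboim, M.~Elkin, and U.~Goldenberg.
Locally-iterative distributed $(\Delta+1)$-coloring below Szegedy--Vishwanathan
barrier, and applications to self-stabilization and to restricted-bandwidth
models. In \emph{Proc.\ PODC}, 2018.

\bibitem[BFH+16]{BFH16}
S.~Brandt, O.~Fischer, J.~Hirvonen, B.~Keller, T.~Lempi\"ainen, J.~Rybicki,
J.~Suomela, and J.~Uitto.
A lower bound for the distributed Lov\'asz local lemma.
In \emph{Proc.\ STOC}, 2016.

\bibitem[BGK+19]{BGKMU19}
P.~Bamberger, M.~Ghaffari, F.~Kuhn, Y.~Maus, and J.~Uitto.
On the complexity of distributed splitting problems.
In \emph{Proc.\ PODC}, 2019. arXiv:1905.11573.

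\bibitem[BMN+25]{BMNSU25}
S.~Brandt, Y.~Maus, A.~Narayanan, F.~Schager, and J.~Uitto.
On the locality of Hall's theorem. In \emph{Proc.\ SODA}, 2025.

\bibitem[Bro41]{Bro41}
R.~L. Brooks. On colouring the nodes of a network.
\emph{Proc.\ Cambridge Philos.\ Soc.}, 37(2):194--197, 1941.

\bibitem[Car20]{Car20}
J.~Carmesin. Local 2-separators. arXiv:2008.03032, 2020.

\bibitem[CKP16]{CKP16}
Y.-J. Chang, T.~Kopelowitz, and S.~Pettie.
An exponential separation between randomized and deterministic complexity in the
LOCAL model. In \emph{Proc.\ FOCS}, 2016.

\bibitem[ERT79]{ERT79}
P.~Erd\H{o}s, A.~Rubin, and H.~Taylor. Choosability in graphs.
\emph{Congressus Numerantium}, 26:125--157, 1979.

\bibitem[FHK16]{FHK16}
P.~Fraigniaud, M.~Heinrich, and A.~Kosowski.
Local conflict coloring. In \emph{Proc.\ FOCS}, 2016.

\bibitem[FHM23]{FHM23}
M.~Fischer, M.~M. Halld\'orsson, and Y.~Maus.
Fast distributed Brooks' theorem.
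In \emph{Proc.\ SODA}, 2023. arXiv:2211.07606.

\bibitem[FK26]{FK26}
M.~Fuchs and F.~Kuhn.
Distributed $(\Delta+1)$-coloring in $O(\sqrt\Delta+\logstar n)$ rounds.
arXiv:2610.16575, 2026.

\bibitem[Gha16]{Gha16}
M.~Ghaffari. An improved distributed algorithm for maximal independent set.
In \emph{Proc.\ SODA}, 2016.

\bibitem[GHK+17]{GHKMSU17}
M.~Ghaffari, J.~Hirvonen, F.~Kuhn, Y.~Maus, J.~Suomela, and J.~Uitto.
Improved distributed degree splitting and edge coloring.
In \emph{Proc.\ DISC}, 2017. arXiv:1706.04746, Section~2.1.

\bibitem[GHKM18]{GHKM}
M.~Ghaffari, J.~Hirvonen, F.~Kuhn, and Y.~Maus.
Improved distributed $\Delta$-coloring.
In \emph{Proc.\ PODC}, 2018. arXiv:1803.03248.

\bibitem[GS17]{GS17}
M.~Ghaffari and H.-H. Su.
Distributed degree splitting, edge coloring, and orientations.
In \emph{Proc.\ SODA}, 2017. arXiv:1608.03220.

\bibitem[JM25]{JM25}
M.~Jakob and Y.~Maus. Towards optimal distributed Delta coloring.
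arXiv:2504.03080, 2025.

\bibitem[Lin92]{Lin92}
N.~Linial. Locality in distributed graph algorithms.
\emph{SIAM J.\ Comput.}, 21(1):193--201, 1992.

\bibitem[Lov75]{Lov75}
L.~Lov\'asz. Three short proofs in graph theory.
\emph{J.\ Combin.\ Theory Ser.\ B}, 19(3):269--271, 1975.

\bibitem[PS95]{PS95}
A.~Panconesi and A.~Srinivasan.
The local nature of $\Delta$-coloring and its algorithmic applications.
\emph{Combinatorica}, 15(2):255--280, 1995.

\bibitem[SEW13]{SEW13}
J.~Schneider, M.~Elkin, and R.~Wattenhofer.
Symmetry breaking depending on the chromatic number or the neighborhood growth.
\emph{Theoret.\ Comput.\ Sci.}, 509:40--50, 2013.

\end{thebibliography}
\end{document}
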